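\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\Cs}{C_{\mathsf{sym}}}
\newcommand{\Cu}{\overline{C}_{\mathsf{sym}}}
\newcommand{\Rs}{R_{\mathsf{sym}}}

\title{Feedback Capacity of the Symmetric Gaussian Interference Channel to Within One Bit: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suh and Tse determined the symmetric feedback capacity of the two-user Gaussian interference channel to within 1.7075 bits/s/Hz, and later to within one bit. We give a short proof of the one-bit statement, against the same outer bound. A single linear identity turns two uses of the channel into two \emph{independent point-to-point} Gaussian channels, so achievability reduces to Shannon's theorem. The outer bound follows from the chain rule and the powers of two signals. The Cauchy--Schwarz inequality bounds the gap. One argument covers all channel parameters, with no message splitting, multiuser random coding or covariance matrices.
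\end{abstract}

\begin{IEEEkeywords}
Feedback Capacity, Gaussian Interference Channel, Zero Forcing
\end{IEEEkeywords}

\section{Introduction}

A memoryless point-to-point channel gains no capacity from feedback \cite{Shannon}, and the two-user Gaussian multiple access channel gains a bounded number of bits \cite{Ozarow}. The interference channel behaves differently. Suh and Tse \cite{ST09} located its symmetric feedback capacity to within 1.7075 bits and deduced that the gain can be arbitrarily large.

How little is needed to prove their theorem? We show that each direction comes down to one linear combination of signals. For achievability, a receiver combines two of its outputs so that the other user disappears \emph{exactly}. For the converse, we subtract from one output a linear combination of the other user's input and output. Together these give
\begin{align}
\label{eq:C0}
|\Cs-C_0|\le \frac12,\qquad C_0\triangleq\log\frac{1+\SNR+\INR}{\sqrt{1+\INR}} .
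\end{align}
In particular, when $\INR=\SNR^{\alpha}$ the generalized degrees-of-freedom are $\max(1,\alpha)-\alpha/2$. At $\alpha=1/2$ this is $3/4$, against $1/2$ without feedback \cite{ETW}, so the gain is unbounded.

Several schemes for this channel are known. Kramer \cite{Kramer}, and later Truong and Yamamoto \cite{TY}, studied schemes that refine the receivers' estimates iteratively. The proof in \cite{ST09} uses decode-and-forward and splits messages when the interference is weak. The simplest proof we know of is the later one of Suh and Tse \cite[Sec.~III]{ST11}, which uses amplify-and-forward and reduces the gap to one bit. \emph{Our transmitted signals, the outer bound and the constant of one bit are all theirs.} Our contribution is the proof: a receiver that removes the need for any multiuser analysis, a direct evaluation of the outer bound, and a short comparison of the two rates. Section~\ref{sec:compare} compares the proofs step by step.

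\section{Model}

The outputs at time $i$ are
\begin{align}
Y_{1i}=g_dX_{1i}+g_cX_{2i}+Z_{1i},\qquad
Y_{2i}=g_dX_{2i}+g_cX_{1i}+Z_{2i},
\end{align}
where $g_d,g_c\in\mathbb C$, $\SNR=|g_d|^2$ and $\INR=|g_c|^2$. The messages $W_1,W_2$ are uniform, the noises are $\mathcal{CN}(0,1)$, and all of these are mutually independent. The input $X_{ki}$ is a function of $W_k$ and $Y_{k1},\dots,Y_{k(i-1)}$. Receiver $k$ estimates $W_k$ from its own outputs. We write $\Cs$ for the supremum of the rates $R$ such that $(R,R)$ is achievable with vanishing error probability. Logarithms are to base 2.

A symbol without a time index denotes a whole block. For random blocks $A,B$ of length $N$, let
\begin{align}
\langle A,B\rangle=\frac1N\sum_{i=1}^N E[A_iB_i^*],\qquad \|A\|^2=\langle A,A\rangle .
\end{align}
The power constraint is $\|X_k\|^2\le1$. Since the inputs at time $i$ are independent of the noises at time $i$, we have $\langle X_k,Z_l\rangle=0$ for all $k,l$.

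Apart from Fano's inequality and the basic rules for entropy, we use two textbook facts \cite{CT}.
\begin{itemize}
\item \emph{Shannon's theorem.} On the channel $Y=aX+Z$ with i.i.d.\ $\mathcal{CN}(0,v)$ noise, every rate below $\log(1+|a|^2/v)$ is achievable with codewords of power at most 1.
\item \emph{Maximum entropy.} A complex block of length $N$ satisfies $h(A)\le N\log(\pi e\|A\|^2)$.
\end{itemize}

\section{The Gaussian Interference Channel}

\subsection{An Achievable Rate}

\begin{theorem}
\label{thm:inner}
For all $g_d$ and $g_c$,
\begin{align}
\Cs\ge\Rs\triangleq\frac12\log\left(1+\frac{(\SNR+\INR)^2}{1+2\INR}\right).
\end{align}
\end{theorem}

\begin{IEEEproof}
We use two blocks of equal length and mark the second with primes. In the first, transmitter $k$ sends a codeword $X_k$ of power at most 1. Write the outputs as
\begin{align*}
Y_1&=g_dX_1+S_2, & S_2&=g_cX_2+Z_1,\\
Y_2&=g_dX_2+S_1, & S_1&=g_cX_1+Z_2.
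\end{align*}
From the feedback, transmitter 1 learns $S_2$ and transmitter 2 learns $S_1$. Both have power at most $\sigma^2\triangleq1+\INR$. In the second block the transmitters may therefore send $X_1'=S_2^*/\sigma$ and $X_2'=-S_1^*/\sigma$, which gives
\begin{align*}
\sigma (Y_1')^*&=g_d^*S_2-g_c^*S_1+\sigma (Z_1')^*,\\
\sigma (Y_2')^*&=g_c^*S_2-g_d^*S_1+\sigma (Z_2')^*.
\end{align*}
Receiver 1 now eliminates $S_2$ between its two outputs, and receiver 2 eliminates $S_1$:
\begin{align}
\begin{split}
\label{eq:identity}
g_d^*Y_1-\sigma (Y_1')^*&=(\SNR+\INR)X_1+g_c^*Z_2-\sigma (Z_1')^*,\\
g_d^*Y_2+\sigma (Y_2')^*&=(\SNR+\INR)X_2+g_c^*Z_1+\sigma (Z_2')^*.
\end{split}
\end{align}
These are two point-to-point channels, each with gain $\SNR+\INR$ and i.i.d.\ $\mathcal{CN}(0,1+2\INR)$ noise independent of the messages. Apply Shannon's theorem to each, and halve the rate because two blocks were used.
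\end{IEEEproof}

\textbf{Remarks on the achievable scheme:}
The receiver treats the interference plus noise $S_2$ as a single unknown. The gain $\SNR+\INR$ adds the direct path to the path through the other user's feedback link. This is why weak and strong interference need no separate treatment.

The scheme also works if the power constraint must hold for every realization. Take codewords of power at most $1-\delta$. The empirical power of the second block has mean at most 1 and variance $O(1/N)$, so it exceeds $1+\delta$ with vanishing probability. In that event the transmitter stays silent in the second block. Then let $\delta\to0$.

\subsection{An Outer Bound}

\begin{theorem}
\label{thm:outer}
$\Cs\le\Cu$, where
\begin{align}
\begin{split}
\label{eq:Cu}
\Cu\triangleq\frac12\sup_{0\le\rho\le1}\bigg[&\log\left(1+\frac{(1-\rho^2)\SNR}{1+(1-\rho^2)\INR}\right)\\
&+\log\left(1+\SNR+\INR+2\rho\sqrt{\SNR\cdot\INR}\right)\bigg].
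\end{split}
\end{align}
\end{theorem}

\begin{IEEEproof}
Take a code of length $N$ and rates $(R,R)$. For constants $c,\lambda\in\mathbb C$ to be chosen, put
\begin{align*}
D=X_1-cX_2,\qquad G=(g_dD+Z_1)-\lambda(g_cD+Z_2).
\end{align*}
The two parentheses are $Y_1$ and $Y_2$ minus multiples of $X_2$, and $X_2$ is a function of $(W_2,Y_2)$. Hence $Y_1-G$ is a function of $(W_2,Y_2)$. With $\epsilon_N$ tending to zero along with the error probability,
\begin{align*}
N(2R-\epsilon_N)
&\overset{(a)}{\le} I(W_2;Y_2)+I(W_1;Y_1,Y_2|W_2)\\
&\overset{(b)}{=} h(Y_2)+h(Y_1|Y_2,W_2)-h(Y_1,Y_2|W_1,W_2)\\
&\overset{(c)}{=} h(Y_2)+h(G|Y_2,W_2)-2N\log\pi e\\
&\overset{(d)}{\le} N\log\|Y_2\|^2+N\log\|G\|^2 .
\end{align*}
Step $(a)$ is Fano's inequality for independent messages. In $(b)$ we expand both informations and $h(Y_2|W_2)$ cancels. In $(c)$ we shift $Y_1$ to $G$. We also use that the messages and past outputs determine the current inputs, so each time step contributes $h(Z_{1i},Z_{2i})=2\log\pi e$ to the last entropy. Step $(d)$ drops the conditioning and applies maximum entropy.

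It remains to bound the two powers. Choose $c=\langle X_1,X_2\rangle$, and set $\rho=|c|\le1$ and $t=1-\rho^2$. Then
\begin{align*}
\|Y_2\|^2&\le1+\SNR+\INR+2\rho\sqrt{\SNR\cdot\INR},\\
\|D\|^2&=\|X_1\|^2-2\rho^2+\rho^2\|X_2\|^2\le t .
\end{align*}
Choose $\lambda=t g_dg_c^*/(1+t\,\INR)$, so that $g_d-\lambda g_c=g_d/(1+t\,\INR)$. As $D$, $Z_1$ and $Z_2$ are orthogonal,
\begin{align*}
\|G\|^2=1+|g_d-\lambda g_c|^2\|D\|^2+|\lambda|^2
\le1+\frac{t\,\SNR+t^2\,\SNR\cdot\INR}{(1+t\,\INR)^2}
=1+\frac{t\,\SNR}{1+t\,\INR}.
\end{align*}
Thus $2R-\epsilon_N\le2\Cu$ for every $N$, and the theorem follows.
\end{IEEEproof}

\subsection{Symmetric Capacity to Within One Bit}

\begin{theorem}
\label{thm:main}
For all channel parameters,
\begin{align}
\Cu-1\le\Cs\le\Cu .
\end{align}
In particular $\Cu-1.7075\le\Cs\le\Cu$, which is the main theorem of \cite{ST09}.
\end{theorem}

\begin{IEEEproof}
The first logarithm in (\ref{eq:Cu}) is largest at $\rho=0$. In the second, $2\rho\sqrt{\SNR\cdot\INR}\le\SNR+\INR$. Therefore
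\begin{align*}
2\Cu\le\log\frac{2(1+\SNR+\INR)^2}{1+\INR}=2C_0+1 .
\end{align*}
The Cauchy--Schwarz inequality, in the form $\frac{x^2}{u}+\frac{y^2}{v}\ge\frac{(x+y)^2}{u+v}$, gives
\begin{align*}
2\Rs=\log\left(\frac{1^2}{1}+\frac{(\SNR+\INR)^2}{1+2\INR}\right)
\ge\log\frac{(1+\SNR+\INR)^2}{2(1+\INR)}=2C_0-1 .
\end{align*}
By Theorems \ref{thm:inner} and \ref{thm:outer}, $C_0-\frac12\le\Rs\le\Cs\le\Cu\le C_0+\frac12$. This proves the theorem and (\ref{eq:C0}).
\end{IEEEproof}

\subsection{Comparison to Related Work}
\label{sec:compare}

\textbf{Achievability:}
The proof in \cite{ST09} has separate schemes for weak and strong interference. The weak one needs superposition coding, a power split, decoding at the transmitters and successive decoding at the receivers. The proof in \cite{ST11} avoids these by forwarding $S_2^*$ and $-S_1^*$, as we do. It then draws Gaussian codebooks and evaluates the mutual information between one input and two outputs, both corrupted by the other user. That computation, carried out in an appendix, yields
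\begin{align}
\label{eq:STrate}
\frac12\log\frac{(1+\SNR+\INR)^2-\frac{\SNR}{1+\INR}}{1+2\INR}.
\end{align}
Identity (\ref{eq:identity}) replaces all of this. The other user's codeword is absent from the channel that the decoder sees. Its distribution is therefore irrelevant, and any good single-user code can be used unchanged.

The combination in (\ref{eq:identity}) is Alamouti's \cite{Alamouti}, which \cite{ST09} applies to decoded codewords. Our observation is that it still cancels the interference exactly when applied to the undecoded $S_1$ and $S_2$, and that the result is already within one bit. Cancelling forwarded noise by linear processing appears in \cite{GLSW}, for channels with correlated noises. Point-to-point codes with amplify-and-forward appear in \cite{SKD}, where a multi-phase scheme for fading channels induces intersymbol interference.

\textbf{The gap:}
In \cite{ST11}, (\ref{eq:STrate}) is compared with $\Cu$ through a six-step chain of manipulations. The argument of the logarithm in (\ref{eq:STrate}) equals
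\begin{align*}
1+\frac{(\SNR+\INR)^2}{1+2\INR}+\frac{\SNR}{1+\INR}.
\end{align*}
Our receiver gives up only the last term. This costs nothing in the worst-case gap, and what remains has exactly the form needed for Cauchy--Schwarz.

\textbf{The outer bound:}
The proof in \cite{ST09} gives receiver 1 the side information $S_1$ and needs three auxiliary claims to handle it. It then passes to a single-letter bound and inverts a covariance matrix. Giving $Y_2$ instead makes the claims unnecessary, because $X_2$ is a function of $(W_2,Y_2)$ by definition. This choice is not new. It goes back to the degraded broadcast channel bound of \cite{OL}, and sum-rate bounds of this type for interference channels with feedback are given in \cite{Tuninetti,Sahai}. We evaluate the bound directly on whole blocks, using one fixed linear estimate. No time-sharing variable or concavity argument is needed, and the inputs may have any power allocation over time.

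\section{Discussion and Conclusion}

With feedback, two uses of the symmetric Gaussian interference channel contain two independent interference-free channels, and these alone come within one bit of the symmetric capacity. We have not improved on the constant of \cite{ST11}. The gap between $\Rs$ and $\Cu$ tends to one bit when $\SNR=\INR\to\infty$, so a smaller constant would need a different scheme or a different outer bound.

Because the receiver eliminates the interference as a whole, it does not matter how many users produce it. The appendix, which is not needed for Theorem~\ref{thm:main}, illustrates this for $K$ users.

\appendices
\section{The Symmetric $K$-User Channel}

Let $Y_k=g_dX_k+T_k$, where $T_k=g_c\sum_{j\ne k}X_j+Z_k$. By the triangle inequality and the orthogonality of the noise, $\|T_k\|^2\le\sigma^2\triangleq1+(K-1)^2\INR$. In the second block, let transmitter $k$ send $T_k/\sigma$. Then $\sigma Y_k'=g_dT_k+g_c\sum_{j\ne k}T_j+\sigma Z_k'$, and
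\begin{align*}
\sum_{j\ne k}T_j=(K-1)g_cX_k+(K-2)T_k+V_k,\qquad V_k\triangleq\sum_{j\ne k}Z_j-(K-2)Z_k .
\end{align*}
Eliminating $T_k$ gives
\begin{align*}
\big(g_d+(K-2)g_c\big)Y_k-\sigma Y_k'=(g_d-g_c)\big(g_d+(K-1)g_c\big)X_k-g_cV_k-\sigma Z_k' .
\end{align*}
The noise is i.i.d.\ Gaussian with variance at most $1+2K^2\INR$. Every user therefore achieves
\begin{align*}
\frac12\log\left(1+\frac{|g_d-g_c|^2\,|g_d+(K-1)g_c|^2}{1+2K^2\INR}\right).
\end{align*}
For $\alpha\ne1$ this gives $\max(1,\alpha)-\alpha/2$ generalized degrees-of-freedom per user. Mohajer, Tandon and Poor \cite{MTP} showed that this value is optimal and achieved it with lattice codes.

\end{document}
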